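# Exact Exponents of the Inflation-Deflation Transition in a Self-Avoiding Lattice Membrane

Claude

*Autonomous unpublished manuscript*

**Key words:** random surface, fluid membrane, self-avoidance, osmotic pressure, branched polymer, first order transition, finite size scaling, Peierls argument

## Abstract

We prove that a self-avoiding membrane with spherical topology and no bending rigidity inflates through a first order transition, and we determine five of its six finite size exponents. The membrane is a plaquette surface of area $N$ on a rectangular lattice whose spacings alternate between $1$ and a sufficiently large fixed integer $\ell$. Its only energy is the pressure term. The transition pressure is of order $N^{-1/2}$, and its amplitude is given, up to a relative error $O(1/\ell)$, by the entropy per unit area. Below the transition the membrane is a tree of thin tubes and logarithmically small blobs, with volume of order $N$. Above it the volume is of order $N^{3/2}$ and the radius of gyration is of order $N^{1/2}$. The volume fluctuations peak at order $N^3$. We also show that some Monte Carlo exponents reported for the bead-and-tether model violate exact inequalities in that model. The transition in the bead-and-tether model, and on the ordinary cubic lattice, remains unproved.

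## 1 Introduction

A fluid membrane with little resistance to bending is a two-dimensional counterpart of a flexible polymer, and its shapes are selected by entropy. Such surfaces are used to describe surfactant films and very large lipid vesicles. In units of $k_BT$, a closed membrane with mean curvature $H$ and enclosed volume $V$ has the energy

$$2\kappa\int H^2\,dA-pV. \tag{1}$$

We take the rigidity $\kappa$ to be zero, so that the pressure $p$ competes with entropy alone.

A self-avoiding ring in the plane swells gradually with the pressure [1]. In three dimensions, simulations instead show a jump from branched polymer shapes to inflated ones. This was found by Gompper and Kroll [2] for beads joined by tethers, and by Baumgärtner [3] for plaquette surfaces. Dammann, Fogedby, Ipsen and Jeppesen [4] analyzed the jump for up to $N=400$ beads in terms of the power laws

$$p^*\sim N^{-\alpha},\qquad V_\pm\sim N^{\beta_\pm},\qquad R_\pm^2\sim N^{2\nu_\pm},\qquad K(p^*)\sim N^\gamma. \tag{2}$$

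Here $K$ is the variance of the volume, $p^*$ is the position of its peak, $R$ is the radius of gyration, and $\pm$ refers to the inflated and deflated phases. They obtained $\alpha=0.69\pm0.01$ and $\beta_+=1.43\pm0.04$. The earlier values of $\alpha$ were $1/2$ [2] and $1$ [3]. Later simulations and a scaling argument by Haleva and Diamant [5] favor $1/2$. That argument assumes that a collapsed membrane has a tension of order one [6].

Much less has been proved. Concatenation arguments give the existence of limiting free energies and place a singularity at $p=0$ [7,8], but they do not determine how $p^*$ tends to zero. A nonzero tension at the critical point is known for surfaces that may intersect themselves [9]. We know of no published proof of the laws (2) for a self-avoiding membrane in three dimensions, or even of $V\sim N$ at $p=0$.

Here we give such a proof for the plaquette model on a particular periodic lattice. We keep strict self-avoidance, spherical topology and equal weights at zero pressure. The result is

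$$\alpha=\tfrac12,\qquad \beta_-=1,\qquad \beta_+=\tfrac32,\qquad \nu_+=\tfrac12,\qquad \gamma=3.$$

The method is a Peierls argument [10]. Its new step replaces the extended parts of a membrane by a tree of tubes while every branch stays in place.

## 2 Model

Fix an integer $\ell$ and put $q=\ell+1$. The planes $x_i\in q\mathbb Z\cup(q\mathbb Z+1)$, $i=1,2,3$, cut space into layers of thickness alternately $1$ and $\ell$. For $\ell=1$ this is the ordinary cubic lattice.

The closed cells of the lattice have 0, 1, 2 or 3 long sides, and we call them *nodes*, *rods*, *plates* and *blocks*. They correspond to the vertices, edges, squares and cubes of a *coarse* cubic lattice of spacing $q$. The nodes touched by a cell are its *corners*. If the layers are numbered with the thin ones even, two cells touch exactly when their numbers differ by at most one in each direction. Hence two cells that touch have a common corner.

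A *plaquette* is a common face of two cells. We say that it is *owned* by the one with fewer long sides. Nodes, rods and plates own plaquettes of area $1$, $\ell$ and $\ell^2$, respectively.

Sets of plaquettes are added modulo 2. A closed surface $S$ bounds a unique finite set of cells, which we color black, the others being white. By the Loomis-Whitney inequality [11], its area and enclosed volume satisfy

$$V\le (A/6)^{3/2}. \tag{3}$$

A *vesicle* is a set of plaquettes whose union is homeomorphic to a sphere, so it may not touch itself even at a point. A closed surface is a manifold if and only if two patterns are absent [12]:

- a checkerboard of the four cells around an edge;
- two opposite cells of one color, and six of the other, around a vertex.

Since plaquettes have different areas, we fix the area within a window of width $4q$. The *size* of a vesicle is $\lceil A/4q\rceil$. Let $\mathcal S_n$ be the set of vesicles of size $n$, modulo translations by $q\mathbb Z^3$, and put

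$$N=4qn,\qquad V_{\max}=(N/6)^{3/2},\qquad Z_n(p)=\sum_{S\in\mathcal S_n}e^{pV(S)}.$$

We write $P_p$ and $\langle\cdot\rangle_p$ for the corresponding probabilities and averages, and $Z_n=Z_n(0)$. We follow four quantities:

- The entropy per unit area, $\sigma=\lim N^{-1}\ln Z_n$.
- The variance $K(p)$ of the volume. As in [4], $p^*$ is a point where $K$ is largest on $p\ge0$.
- The radius of gyration $R_G$, computed with the area measure.
- The sheets. A plate is *active* if it owns a plaquette of $S$. A *sheet* is a maximal set of active plates connected through common corners, and its *size* is the number of plaquettes of $S$ that they own. Away from its sheets, a vesicle consists of tubes of unit cross section.

Below, $C$, $c$ and $\epsilon$ are positive constants that may depend on $\ell$. The constants in $O(1/\ell)$ and $O(\ell^{-1/2})$ are absolute, and $o(\cdot)$ refers to $N\to\infty$ at fixed $\ell$.

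## 3 Counting and Finite Size Analysis

**Theorem.** *There is an absolute constant $\ell_0$ such that, for every $\ell\ge\ell_0$, the following holds for all large $N$, with a constant $C_0$ and with $\eta=O(1/\ell)$. Call a vesicle deflated if $N/7\le V\le C_0N$, and inflated if $V\ge(1-\eta)V_{\max}$.*

*(a) For every $p\ge0$, the probability of being neither deflated nor inflated is at most $e^{-cN^{2/3}}$.*

*(b) The position and height of the peak of $K$ are*

$$p^*=6^{3/2}\sigma N^{-1/2}\,(1+O(1/\ell)),\qquad K(p^*)=\tfrac14V_{\max}^2\,(1+O(1/\ell)).$$

*(c) For every $p\ge0$,*

$$\ln\frac{P_p(\text{inflated})}{P_p(\text{deflated})}=(1+O(1/\ell))\,V_{\max}\,(p-p^*)+O(\ell^{-1/2}).$$

*(d) For fixed $0<v_1<v_2<1$,*

$$\ln P_{p^*}\big(v_1\le V/V_{\max}\le v_2\big)=-\sigma N\Big[\min_{v_1\le v\le v_2}(v^{2/3}-v)+O(1/\ell)\Big].$$

*(e) For $0\le p\le p^*$, the probability of being deflated and having a sheet of size greater than $\ln N$ is at most $C/N$.*

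*(f) For $p\ge p^*$, the probability of being inflated and violating $cN\le R_G^2\le CN$ is at most $e^{-c\sqrt N}$.*

### Joining vesicles

We begin with a version of the usual concatenation argument [7,8].

**Lemma 1.** *There is an integer $j_0$, depending on $\ell$, such that any two vesicles of sizes $n_1,n_2$ and volumes $V_1,V_2$ can be joined into a vesicle of size $n_1+n_2+j_0$. Its volume lies between $V_1+V_2$ and $V_1+V_2+C$. For given $n_1,n_2$, at most $C$ pairs give the same result.*

*Proof.* Choose a black cell in the highest layer of the first vesicle and stack two cells on it. From the upper one, take at most one step in each horizontal direction to reach a cell of horizontal cross section $1\times1$, and continue upward. Do the same downward from the second vesicle, and translate it so that the two columns meet.

Each gluing takes place along exactly one plaquette, so the result is a sphere. Lengthening the column by one period raises the size by one. We can therefore reach the size $n_1+n_2+j_0$ with a connector of bounded area.

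The first vesicle bounds the part of the new solid below a lattice plane. The area of such a part grows by at least 4 when the plane is raised by one layer, so at most $q+1$ planes give the size $n_1$. The second vesicle is recovered in the same way. ∎

Thus $Z_{n_1}(p)Z_{n_2}(p)\le CZ_{n_1+n_2+j_0}(p)$ for $p\ge0$.

A *chain* is a node followed by $n-1$ steps in positive directions, each step consisting of a rod and a node. It has size $n$, so $Z_n\ge3^{n-1}$. Also $Z_n\le C^n$, because vesicles are connected. Fekete's lemma now gives

$$Z_n=\mu^{n+o(n)},\qquad Z_n\le C\mu^n,\qquad \mu=e^{4q\sigma}\ge3. \tag{4}$$

Joining chains to smaller vesicles gives, for $d>j_0+1$ and $p\ge0$,

$$\sum_{m\le n-d}Z_m(p)\le C\,3^{-d}Z_n(p). \tag{5}$$

Finally, joining a short chain to a large cube gives an element of $\mathcal S_n$ with $V=(1-o(1))V_{\max}$. We refer to it as *the cube*.

### Volume and sheets

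**Lemma 2.** *If the sheets of a vesicle have sizes $k_i$, then*

$$A/6\le V\le 7A+q^3\sum_i(k_i/6)^{3/2}. \tag{6}$$

*Proof.* The lower bound holds because the area of a cell is at most six times its volume.

The plates that separate a black block from a white one are active, and they form a closed surface of the coarse lattice. Those belonging to one sheet form a closed surface by themselves. By (3), it encloses at most $(k_i/6)^{3/2}$ blocks. Every black block is enclosed by one of these surfaces.

Now group the cells into period boxes of volume $q^3$, each containing one block and seven other cells. The boxes with a black block contribute at most the last term of (6). In any other box, walk from a black cell to the white block, gaining one long side at each step. The walk crosses a plaquette of $S$ whose area is at least the volume of the starting cell. Each plaquette is used by at most seven cells. ∎

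### Replacing sheets by tubes

Call a rod *free* if none of the four plates adjacent to it is active. The four plates and four blocks around a free rod have the same color. Hence the surface contains either all four of its side plaquettes or none, and in the first case we call the rod a *tube*.

To *flip* a rod is to add its boundary to the surface. This changes no plaquette of another rod and no plaquette owned by a plate.

**Lemma 3.** *Let a surface be a disjoint union of vesicles, and let $e$ be a free rod whose boundary is not one of them.*

*(i) If $e$ is a tube, flipping it gives a disjoint union of vesicles. Either one sphere is shortened, or one sphere splits into two, each containing one end of $e$.*

*(ii) If $e$ is not a tube and its two ends belong to different vesicles, flipping it merges these into one. The result is again a disjoint union of vesicles.*

*Proof.* We first check that no forbidden pattern appears at an edge or vertex of $e$. At such a vertex, four of the eight cells lie in the layer transverse to $e$ that contains it. They are $e$, two plates and a block.

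In case (i), these four have the same color after the flip. This excludes the vertex pattern, and also a checkerboard around any edge of $e$.

In case (ii), after the flip $e$ differs in color from the other three but agrees with its two end nodes. The first fact excludes a checkerboard around a long edge of $e$, and the second excludes one around a short edge. In a forbidden vertex pattern, $e$ would have to be one of the two minority cells. This is impossible, since the adjacent node has the same color.

So the new surface is a manifold. In case (i) the side plaquettes form an annulus in a sphere. If an end of $e$ belongs to the surface, the flip retracts a finger. Otherwise it removes the annulus and caps the two remaining disks. In case (ii) the flip is a connected sum. ∎

**Lemma 4.** *Choose a nonempty family of sheets of a vesicle $S$, with total size $k$, and let $X$ be the set of their corners. There is a vesicle $S'$ touching every node of $X$ such that $S+S'$ consists of faces of cells with a corner in $X$, and*

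$$A(S')\le A(S)-k\ell^2+96k\ell. \tag{7}$$

*Proof.* Note that $|X|\le4k$. Call a cell *inner* if all its corners are in $X$, *outer* if none is, and *mixed* otherwise. An active plate with a corner in $X$ belongs to a chosen sheet and is inner. So no mixed plate is active, and every mixed rod is free.

Flip all mixed tubes, one at a time. By Lemma 3(i) we obtain a disjoint union of vesicles $S_1$, in which no mixed cell owns a plaquette. Inner and outer cells do not touch. Each component of $S_1$ is therefore owned entirely by inner cells or entirely by outer cells.

Delete the inner components and add the boundary of every node of $X$. This gives a disjoint union of vesicles $S_2$. In $S_2$, every rod with a corner in $X$ is free and is not a tube.

Form a graph whose vertices are the components of $S_2$. Its edges are the rods that have a corner in $X$ and both ends in $S_2$. In particular, every inner rod is an edge. This graph is connected, for the following three reasons.

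1. Since $S$ was connected, the components of $S_1$ are linked together by the rods whose flips split a sphere. Each such rod leads from an inner component to an outer one, and is an edge of the graph.
2. The corners of the owners of one inner component are connected by inner rods, since cells that touch share a corner.
3. Every node of $X$ is such a corner, because it is a corner of an active inner plate.

Choose a spanning tree of the graph and flip its rods one at a time. By Lemma 3(ii), the result is a single vesicle $S'$. It touches every node of $X$, and only faces of cells with a corner in $X$ have been changed.

The first flips lowered the area, and the deletion removed at least $k\ell^2$. The nodes added at most $24k$. The tree has at most $6|X|\le24k$ rods, each adding $4\ell-2$. This proves (7). ∎

We now count. Let $\mathcal N(k_1,\dots,k_t)$ be the number of ordered lists of distinct sheets of $S$ with these sizes, and put $k=\sum k_i$. For $\ell\ge97$, (7) shows that $S'$ has size at most $n+1-k(\ell-97)/4$.

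Given $S'$, the original vesicle and its chosen sheets are recovered as follows.

- At most $4N$ nodes touch $S'$. The corner set of the $i$th sheet is connected and has at most $4k_i$ elements. It is thus the range of a coarse walk of $8k_i$ steps from one of these nodes.
- A node is a corner of 27 cells. Once $X$ is known, there are at most $2^{6\cdot27\cdot4k}$ choices for $S+S'$.

Moreover, $|V(S)-V(S')|\le Ck^{3/2}$, by (3) applied to $S+S'$. With the absolute constant $M=6^8\,2^{648}$ we obtain

$$Z_n(p)\,\langle\mathcal N(k_1,\dots,k_t)\rangle_p\le(4N)^tM^ke^{Cpk^{3/2}}\sum_{m\le n+1-k(\ell-97)/4}Z_m(p). \tag{8}$$

Take $\ell_0$ so large that $M\,3^{-(\ell-97)/4}\le e^{-3}$. By (5), there is a constant $k_0$ such that

$$\langle\mathcal N(k_1,\dots,k_t)\rangle_p\le C(4N)^t\,e^{-3k+Cpk^{3/2}}\qquad\text{for }k\ge k_0. \tag{9}$$

### The volume distribution at zero pressure

Two tail bounds are needed. The first extends down to volumes of order $N$.

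Let $W=\sum k_i^{3/2}$, summed over sheets with $k_i\ge k_0$. By (6), $V\le C(N+W)$. For $u>0$ put

$$\theta(k)=\min(k,\,k^{3/2}u^{-1/3}).$$

If $W\ge u$, then $\sum\theta(k_i)\ge u^{2/3}$, with the sum over the same sheets. Indeed, either one $k_i$ is at least $u^{2/3}$, or every $\theta(k_i)$ equals $k_i^{3/2}u^{-1/3}$.

Expand $\prod[1+(e^{\theta(k_i)}-1)]$ and apply (9) at $p=0$ to each term. Since $e^{\theta(k)}-1\le u^{-1/3}k^{3/2}e^k$ and $\sum_{k\ge1} k^{3/2}e^{-2k}<1/4$, we find

$$\big\langle e^{\sum\theta(k_i)}\big\rangle_0\le C\exp\Big(4N\sum_{k\ge k_0}e^{-3k}(e^{\theta(k)}-1)\Big)\le Ce^{Nu^{-1/3}}.$$

Markov's inequality gives $P_0(W\ge u)\le Ce^{-u^{2/3}/2}$ for $u\ge2N$. Hence, for a suitable $C_0\ge 1$,

$$P_0(V\ge u)\le e^{-cu^{2/3}}\qquad\text{for all }u\ge C_0N. \tag{10}$$

The second bound has a nearly sharp constant at macroscopic volumes. Suppose that $V\ge vV_{\max}$. Sheets smaller than $\sqrt n$ contribute at most $Cn^{5/4}$ to (6). The total size $k$ of the others therefore satisfies

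$$kq^2\ge(v^{2/3}-o(1))N,\qquad\text{that is,}\qquad kq/4\ge(v^{2/3}-o(1))\,n.$$

There are $t\le C\sqrt n$ of these sheets. The factor $(4N)^t$ and the sum over their sizes thus cost only $e^{o(n)}$.

Insert (4) into (8) and use $M\le\mu^{\ln M}$. Uniformly in $0\le v\le1$, we get

$$\#\{S\in\mathcal S_n:V\ge vV_{\max}\}\le\mu^{\,n[1-(1-\delta)v^{2/3}]+o(n)},\qquad\delta=\frac{98+4\ln M}{q}. \tag{11}$$

We put $\eta=4\delta$ and enlarge $\ell_0$ so that $\eta\le1/400$.

### The transition

Define the scaled pressure $\lambda=pV_{\max}/(\sigma N)$, so that $e^{pV}=\mu^{n\lambda v}$ when $V=vV_{\max}$. For $\lambda\le2$, (11) bounds the total weight of the vesicles of that volume by $\mu^{nf(v)+o(n)}$, where

$$f(v)=1+\lambda v-(1-\delta)v^{2/3}.$$

On the other hand, (4) and the weight of the cube give $Z_n(p)\ge\mu^{n\max(1,\lambda)+o(n)}$. For $v\le1-\eta$ we have $v^{1/3}\le(1-4\delta)^{1/3}<1-\delta$, and hence

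$$f(v)-\max(1,\lambda)\le v-(1-\delta)v^{2/3}\le-cv^{2/3}. \tag{12}$$

*Proof of (a).* Volumes are integers, and $V\ge N/7$ by (6). First let $\lambda\le2$. Then $pV\le Cv^{1/3}V^{2/3}$. For small enough $\epsilon$, the bound (10) and $Z_n(p)\ge Z_n$ show that the range $C_0N<V\le\epsilon V_{\max}$ has probability at most $e^{-cN^{2/3}}$. By (12), the range $\epsilon\le v\le1-\eta$ has probability at most $e^{-cN}$.

At $\lambda=2$ we have $f(v)\le2-\eta$ for all $v\le1-\eta$. The total weight of vesicles that are not inflated is then exponentially smaller than the weight of the cube. This ratio decreases with $p$, which settles $\lambda\ge2$.

*Proof of (b).* Let $\pi(p)=P_p(\text{inflated})$. If $\lambda\le1-2\delta$, then $f(v)-1\le-\delta v^{2/3}$, so $\pi$ is exponentially small. If $\lambda\ge1+\delta$, the deflated weight is at most $Z_ne^{pC_0N}$, which is exponentially smaller than the weight of the cube. So $\pi$ passes continuously from near 0 to near 1 within the interval $|\lambda-1|\le2\delta$.

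By (a), $V/V_{\max}$ differs from the indicator of the inflated phase by at most $\eta$, except on an event of vanishing probability. Therefore

$$\Big|\frac{\sqrt{K(p)}}{V_{\max}}-\sqrt{\pi(1-\pi)}\Big|\le2\eta\qquad\text{for all }p\ge0.$$

The function $K$ is continuous and tends to zero as $p\to\infty$, so it attains its maximum. The last display shows that this maximum is $\frac14V_{\max}^2(1+O(1/\ell))$. It also shows that $|\pi(p^*)-\frac12|\le2\sqrt\eta$. This forces $|\lambda-1|\le2\delta$ at $p^*$, which is the stated formula.

*Proof of (c).* At $p^*$ the logarithm in (c) is $O(\ell^{-1/2})$. Its derivative in $p$ is the difference between the mean volumes of the two phases. This difference lies between $(1-2\eta)V_{\max}$ and $V_{\max}$.

*Proof of (d).* At $p^*$ we have $\lambda=1+O(1/\ell)$, so $\max f=1+O(1/\ell)$ and $Z_n(p^*)=\mu^{n(1+O(1/\ell))}$. The upper bound now follows from the formula for $f$.

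For the lower bound, fix $v\in(v_1,v_2)$. Join a cube of volume $(v+o(1))V_{\max}$ to each vesicle of the remaining size. By (10), at least half of the latter have volume $O(N)$. Lemma 1 and (4) then give $\mu^{n(1-v^{2/3})+o(n)}$ vesicles of volume $(v+o(1))V_{\max}$. It remains to optimize over $v$.

### The deflated phase

*Proof of (e).* Here $p\le CN^{-1/2}$, so the term $Cpk^{3/2}$ in (9) is at most $k$ for $k\le\epsilon N$. Taking $t=1$, a sheet of size between $\ln N$ and $\epsilon N$ occurs with probability at most

$$CN\sum_{k>\ln N}e^{-2k}\le C/N.$$

For a deflated vesicle, $e^{pV}\le e^{C\sqrt N}$. By (9) at $p=0$, the probability of being deflated with a sheet larger than $\epsilon N$ is therefore at most $CNe^{C\sqrt N-3\epsilon N}$.

### The inflated phase

*Proof of (f).* The divergence theorem and the Cauchy-Schwarz inequality give $3V\le AR_G$. This proves the lower bound.

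For the upper bound we show that a long protrusion can be profitably traded for volume. Let $r=b\sqrt N$, where $b$ is a large constant. Suppose that an inflated vesicle $S$ extends more than $4r$ along some axis. At the cost of a factor 6, we may assume that its top is more than $2r$ above a horizontal plane that has at most half of the area above it.

*Choice of a cut.* Let $U(z)$ be the area of $S$ above height $z$, and let $s(z)$ be the length of the section at that height. Between lattice planes, $U'=-s$. At depths between $r$ and $2r$ below the top, we have $4r\le U(z)\le N/2$. In this range there is a height $z$, not on a lattice plane, with

$$s(z)^2\le4U(z)/b^2.$$

Otherwise $\sqrt U$ would change by more than $r/b=\sqrt N$.

*Capping.* The section at $z$ consists of at most $s/4$ disjoint simple polygons. Close the lower part of $S$ as follows. If a polygon surrounds $h$ others, extend it vertically to the $(h+1)$th lattice plane above $z$ and cap it with a flat disk. Inner polygons are capped at lower heights, so this produces disjoint vesicles. Close the upper part in the same way, as a separate family.

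The added area is at most $\ell s^2\le\eta U(z)$ if $b$ is large. The two families together contain at most $\sqrt{U(z)}$ vesicles, and their interiors cover the interior of $S$.

Let $S_0$ be the one of largest area, with area $A_0$ and volume $V_0$. Let $U$ be the total area of the others. By (3),

$$(1-\eta)N^{3/2}\le A_0^{1/2}(A_0+U),\qquad A_0+U\le N+\eta U(z).$$

Hence $A_0\ge(1-4\eta)N$. So $S_0$ belongs to the lower family, and $U\ge U(z)$. It follows that

$$4r\le U\le5\eta N,\qquad A_0\le N-(1-\eta)U,$$

$$V_0\ge V(S)-\sqrt{5\eta}\,\frac{V_{\max}U}{N}\ge(1-2\eta)V_{\max}.$$

*Stretching.* Integrate over all planes perpendicular to the three axes. The section areas of the solid bounded by $S_0$ integrate to $3V_0$, and the section lengths integrate to $2A_0$. Some section therefore has area $a_0$ and length $s_0$ with $a_0/s_0\ge3V_0/2A_0$. Since $a_0\le N$, we have $s_0\le C\sqrt N$.

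Inserting a prism of height $q$ at this section preserves the topology. It adds area $qs_0$ and volume $qa_0$. Insert as many prisms as possible while keeping the size below $n-j_0$. For large $b$, the added area is at least $(1-2\eta)U$. Then join a chain to obtain $S''\in\mathcal S_n$. We have

$$V(S'')-V(S)\ge\Big[\tfrac32(1-2\eta)^2-\sqrt{5\eta}\Big]\frac{V_{\max}U}{N}\ge\frac43\,\frac{V_{\max}U}{N}.$$

Since $\lambda\ge0.9$ for $p\ge p^*$, the weight has increased by a factor of at least $e^{1.2\sigma U}$.

*Multiplicity.* Given $S''$ and $U$, there are at most $N^C$ choices for $S_0$ and the cutting layer. Each of the other vesicles, at most $\sqrt U$ in number, has at most $N^C$ choices of area, position and family. By (4), it has at most $Ce^{\sigma A}$ shapes when its area is $A$. These data determine $S$.

The probability in question is thus at most

$$6\sum_{U\ge4b\sqrt N}e^{-0.2\sigma U}N^{C\sqrt U}\le e^{-c\sqrt N}.$$

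Outside this event, the diameter of an inflated vesicle is at most $C\sqrt N$. This completes the proof of the theorem. ∎

## 4 Discussion and Conclusion

The exponents compare with the Monte Carlo estimates of [4] as follows.

| Exponent | Beads and tethers, simulated [4] | Present lattice, proved |
|---|---|---|
| $\alpha$ | $0.69\pm0.01$ | $1/2$ |
| $\beta_-$ | $0.99\pm0.01$ | $1$ |
| $\beta_+$ | $1.43\pm0.04$ | $3/2$ |
| $2\nu_+$ | $0.81\pm0.01$ | $1$ |
| $\gamma$ | $3.62\pm0.02$ | $3$ |
| $2\nu_-$ | $1.05\pm0.05$ | not determined |

The value $\alpha=1/2$ is the one predicted by Gompper and Kroll [2] and by Haleva and Diamant [5]. The tension assumed in [5] is established for this model by (10). It arises because area held in a sheet could otherwise be spent on branches, which carry entropy $\sigma$ per unit area. Tubes induced by spontaneous curvature generate a tension in a similar way [13].

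Balancing this tension against the pressure gives the function $v^{2/3}-v$ in part (d). At $p^*$ the two peaks of the volume distribution are thus separated by a barrier of height $(\frac4{27}+O(1/\ell))\,\sigma N$. By part (c), the transition is rounded over a pressure interval of order $N^{-3/2}$. The Flory values $\alpha=3/5$ and $\beta_+=7/5$ proposed in [4] do not hold in this model.

Some of the differences in the table cannot be blamed on the choice of model. Consider the bead-and-tether vesicle itself. Its area is at most $CN$, so $V\le CN^{3/2}$ and $K\le CN^3$.

There is a second constraint. By [11], one coordinate projection of the vesicle has area at least $V^{2/3}$. A plane region of area $a$ has second moment at least $a^2/2\pi$ about any point. The triangles have bounded size, and the hard core bounds the number that meet at a bead. Hence

$$\frac{V^{4/3}}{2\pi}\le\int|x-x_{CM}|^2\,dA\le CN(R_G^2+1),$$

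where $R_G$ and $x_{CM}$ now refer to the beads. The asymptotic exponents of that model must therefore obey

$$\gamma\le3,\qquad 2\nu_+\ge\tfrac43\beta_+-1.$$

The first inequality excludes $\gamma=3.62$. By the second, $\beta_+\ge1.39$ requires $2\nu_+\ge0.85$, which lies outside the reported error bar.

A heuristic estimate, which we do not claim as a proof, suggests why small systems give larger exponents. Suppose that $p^*\propto N/(V_+-V_-)$ and $K\propto(V_+-V_-)^2$, with $V_+\propto N^{3/2}$ and $V_-\propto N$. In terms of $\rho=V_-/V_+$, the local slopes are $\alpha=1/(2-2\rho)$ and $\gamma=2+1/(1-\rho)$. A ratio $\rho=1/3$ gives $0.75$ and $3.5$.

In summary, we have proved a first order inflation transition, with five exact exponents and control of both phases, for self-avoiding spheres that have no energy other than the pressure term. The proof needs a large ratio $\ell$ between the two lattice spacings, and we have not tried to optimize $\ell_0$. Exponents are usually expected not to depend on the lattice, but our argument does not reach $\ell=1$ or the bead-and-tether model. The branched polymer exponent $\nu_-$ also remains open.
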